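\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\begin{center}
{\Large\bf EXACTLY-SOLVABLE DIRAC SYSTEMS OF\\[.5ex] HYPERGEOMETRIC TYPE: THE LAMBERT-W\\[1ex] MODELS AND THE COMPLETE LIST}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine all electric and magnetic fields, depending on one coordinate, for which the two-dimensional Dirac equation is solvable through hypergeometric functions at arbitrary energy and transverse momentum. If the mass gap is a free parameter too, we do the same for general Hermitian matrix potentials. The coordinate change is taken to be independent of the free parameters, but no ansatz is made for the potentials. The list consists of three explicit families. In particular, an electrostatic potential is solvable if and only if $V'=P(V)$ for a polynomial $P$ of degree at most three. The Lambert-W potentials correspond to a cubic with a double root.
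\end{abstract}

\section{Introduction}
The Lambert-W function inverts the map $w\mapsto w\exp(w)$ \cite{corless}. It entered the theory of solvable quantum models when a step potential \cite{step} and a singular potential \cite{singular} built from it were solved through confluent hypergeometric functions, and the Klein-Gordon case followed in \cite{tarloyan}. Schulze-Halberg and Ishkhanyan \cite{source} then derived further Lambert-W systems. Two of these belong to the massless two-dimensional Dirac equation: an electrostatic potential, solved at all energies and transverse momenta, and a class of matrix potentials, solved at zero energy. Darboux partners were constructed in \cite{partners}.

These Dirac models are part of a collection that has grown one example at a time. It contains the classical fields of \cite{bagrov} \cite{kuru}, proportional electric and magnetic fields \cite{tan} \cite{ocampa}, an asymmetric magnetic step \cite{jakubsky}, and the inverse square root potential \cite{root}. Recently, Mendrot, de Castro and Alberto \cite{mendrot} solved a radial problem in which the sum of the scalar and vector potentials is harmonic, while their difference is an inverse square. For the Schr\"odinger equation there are results stating that certain lists of solvable potentials are complete, notably those of Natanzon \cite{natanzon} and, for rational potentials, of Combot \cite{combot}. We know of no such result for the Dirac equation with independent electric and magnetic fields.

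Our goal is to supply this result. We show that the solvable systems form three families, even if the solutions are allowed to be arbitrary combinations of a hypergeometric function and its derivative, with coefficients that depend algebraically on energy and momentum. The electrostatic model of \cite{source} is one member of the first family, which also contains Hermitian Lambert-W matrix potentials that are solvable at every energy. The third family consists of non-proportional fields. Its rational member is a Cartesian form of the model in \cite{mendrot}, while its trigonometric and hyperbolic members appear to be new.

In section 2 we state the problem and define solvability. Section 3 constructs the three families and states the classification, which is proved in section 4. In section 5 we find the reflection coefficient of the general Lambert-W step and the bound-state energies of the trigonometric model.

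\section{Preliminaries}
We first write the Dirac equation as a real system, and afterwards specify what counts as an exact solution. A prime always denotes $d/dx$, and other derivatives are written as subscripts.

\subsection{The two-dimensional Dirac equation}
We consider the equation
\begin{equation}
\Big\{\sigma_1p_x+\sigma_2\,[p_y+A(x)]+\sigma_3\,[m+S(x)]+V(x)\Big\}\Psi=E\,\Psi, \label{dirac}
\end{equation}
where $V$, $A$, $S$ are analytic on an interval and not all constant. This covers every Hermitian matrix potential depending on $x$, since a term proportional to $\sigma_1$ is removed by a phase factor. Unless stated otherwise, we allow complex values too. The substitution $\Psi=\exp(iky)\,[\phi_1+\phi_2,\,-i(\phi_1-\phi_2)]^T$ gives
\begin{equation}
\phi'=(\kappa+F)\,\phi,\qquad
\kappa=\begin{pmatrix}m&a\\ b&-m\end{pmatrix},\qquad
F=\begin{pmatrix}S&p\\ q&-S\end{pmatrix}, \label{sys}
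\end{equation}
with the abbreviations
\[
a=k-E,\qquad b=k+E,\qquad p=A+V,\qquad q=A-V.
\]
For a traceless matrix $X$ we write $X^0$, $X^+$, $X^-$ for its upper left, upper right and lower left entries. We also set $\langle X,Y\rangle=\operatorname{tr}(XY)/2$, so that $X$ has the eigenvalues $\pm\langle X,X\rangle^{1/2}$. Two problems will be treated together, and in each of them $\lambda$ denotes the free parameters.

\paragraph{Problem E (electromagnetic fields).} Here $S=0$, the mass $m$ is a fixed number, possibly zero, and $\lambda=(a,b)$.

\paragraph{Problem H (general matrix potentials).} Here $S$ is arbitrary and $\lambda=(a,b,m)$.

\medskip\noindent
Additive constants in the potentials can be absorbed into $\lambda$ and will be disregarded. Conjugation by a constant matrix maps problem H to itself, up to a linear change of $\lambda$. In problem E, conjugation by $\sigma_1$ interchanges $(a,p)$ with $(b,q)$ and reverses the sign of $m$. We refer to these two facts as the symmetry of the problem.

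\subsection{Exact solvability}
An equation of hypergeometric type has the form
\begin{equation}
\Delta(z)^2\,w_{zz}=Q(z)\,w,\qquad \Delta\neq0,\quad \deg\Delta\le3,\quad \deg Q\le2. \label{hyp}
\end{equation}
The choices $\Delta=z(1-z)$, $\Delta=z$ and $\Delta=1$ give the Gauss, Whittaker and Weber equations, with the Bessel and Airy equations as special cases. M\"obius transformations of $z$ preserve the form of (\ref{hyp}), where $\Delta$ and $Q$ transform as a cubic and a quadratic form. Accordingly, we count $z=\infty$ as a zero of $\Delta$ of multiplicity $3-\deg\Delta$, and similarly for quadratic forms. Equation (\ref{hyp}) is regular away from the three zeros of $\Delta$.

Let $K$ be the algebraic closure of the field of meromorphic germs in $x$ at a point of our interval. Let $\F$ be the algebraic closure of $K(\lambda)$, and let $\C_\lambda\subset\F$ be that of $\C(\lambda)$. Elements of $\F$ thus depend algebraically on $\lambda$, but in an arbitrary analytic way on $x$.

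\paragraph{Definition.} {\it The potential $F$ is exactly-solvable if there are a nonconstant $z\in K$, an equation (\ref{hyp}) with $\Delta\in\C[z]$ and $Q\in\C_\lambda[z]$, and an invertible matrix $G$ over $\F$, such that}
\begin{equation}
\phi=G\,(w,w_z)^T \label{ansatz}
\end{equation}
{\it maps the solutions of (\ref{hyp}) to those of (\ref{sys}). This means that}
\begin{equation}
G'=(\kappa+F)\,G-z'\,G\begin{pmatrix}0&1\\ Q/\Delta^2&0\end{pmatrix}. \label{gauge}
\end{equation}

Both systems are traceless, so we may assume $\det G=1$. For the same reason, an additional scalar prefactor in (\ref{ansatz}) would be a constant multiple of $(\det G)^{-1/2}$ and gives nothing new. As in \cite{natanzon}, the coordinate $z$ does not depend on $\lambda$. The usual energy-dependent scalings and shifts of the argument of a confluent function are absorbed in $Q$. The definition includes point transformations, the two-term solutions of \cite{step} \cite{singular} \cite{source}, and finite sums of contiguous functions.

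We will use the following standard identity. If $z'=h(z)$, then $\varphi''=U\varphi$ is equivalent to
\begin{equation}
h^2\,w_{zz}=\Big(U-\frac{h_z^2}{4}+\frac{h\,h_{zz}}{2}\Big)w,\qquad w=h^{1/2}\varphi. \label{liouville}
\end{equation}

\section{Exactly-solvable potentials}
All of our potentials are built from nonconstant solutions $u$ and $v$ of the equations
\begin{equation}
u'=P(u)=P_0+P_1u+P_2u^2+P_3u^3,\qquad\qquad v'=c_0+c_1v^2. \label{uv}
\end{equation}
Up to affine changes of $u$ and $x$, the case $P_3=0$ gives $u=x$, $e^x$, $1/x$, $\tanh x$, $\coth x$ or $\tan x$. A cubic with a triple root gives $u=x^{-1/2}$, and one with a double root gives the Lambert-W profile of section 5.1. Three distinct roots give the profile studied for the Schr\"odinger equation in \cite{third}.

\subsection{Reduction to a system with linear coefficients}
Consider the system
\begin{equation}
\Delta(z)\,\chi_z=(B_0+B_1z)\,\chi,\qquad \langle B_0,B_1\rangle^2\neq\langle B_0,B_0\rangle\langle B_1,B_1\rangle, \label{lin}
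\end{equation}
with traceless matrices $B_0,B_1$ over $\C_\lambda$. The inequality says that they have no common eigenvector. We recall how (\ref{lin}) reduces to (\ref{hyp}). After a M\"obius transformation we have $\deg\Delta\le2$, and after a change of basis $B_1^+=0$. The entry $B^+$ of $B=B_0+B_1z$ is then a nonzero constant, and
\begin{equation}
\chi_2=\frac{\Delta\,\partial_z\chi_1-B^0\chi_1}{B^+},\qquad
(\Delta\partial_z)^2\chi_1=\big[\langle B,B\rangle+\Delta B_1^0\big]\chi_1. \label{second}
\end{equation}
The bracket has degree at most two, so (\ref{liouville}) with $h=\Delta$ yields an equation (\ref{hyp}).

\paragraph{Family I.} For a constant matrix $n\ne0$, let
\begin{equation}
F=n\,u. \label{one}
\end{equation}
Then (\ref{sys}) reads $P(u)\phi_u=(\kappa+nu)\phi$, and it remains to check the inequality in (\ref{lin}). If $\langle n,n\rangle\neq0$, it holds because $\langle\kappa,\kappa\rangle=ab+m^2$ is not a square. If $\langle n,n\rangle=0$, it holds because $n$ has a nonzero off-diagonal entry, so that $\langle\kappa,n\rangle\neq0$.

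\paragraph{Position-dependent mass.} Let $r_1,r_2,s_0,s_1,s_2$ be polynomials in $z$ of degree at most one, with $r_1,r_2$ linearly independent, and set
\begin{equation}
z'=\frac{\Delta}{\sqrt{r_1r_2}},\qquad p=\frac{s_1}{r_1},\qquad q=\frac{s_2}{r_2},\qquad
m+S=z'\Big[\frac{s_0}{\Delta}+\frac14\,\frac{d}{dz}\log\frac{r_2}{r_1}\Big]. \label{general}
\end{equation}
The substitution $\phi_1=(r_2/r_1)^{1/4}\chi_1$, $\phi_2=(r_1/r_2)^{1/4}\chi_2$ turns (\ref{sys}) into
\begin{equation}
\Delta\,\chi_z=\begin{pmatrix}s_0&a\,r_1+s_1\\ b\,r_2+s_2&-s_0\end{pmatrix}\chi. \label{general2}
\end{equation}
The inequality in (\ref{lin}) holds, since the coefficient of $a^2b^2$ in the difference of its two sides is a quarter of the discriminant of $r_1r_2$. Hence (\ref{general}) is solvable for arbitrary $E$ and $k$. It will provide our third family.

\subsection{Reduction to a Schr\"odinger equation}
\paragraph{Family II.} Suppose that, after conjugation by a constant matrix,
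\begin{equation}
F=\begin{pmatrix}g&0\\ f&-g\end{pmatrix}, \label{two}
\end{equation}
where $f$ and $g$ are given by one of the following lines, with arbitrary constants $\alpha,\beta,\gamma$:
\[
\begin{array}{llll}
\text{(a)}\quad& f=\alpha v^2+\beta v^{-2},\quad& g=0,&\\[.5ex]
\text{(b)}& f=\alpha u^2+\beta u,& g=\gamma u,& P_3=0,\\[.5ex]
\text{(c)}& f=\alpha u^2+\beta u,& g=-\tfrac12P_3u^2+\gamma u,\quad& P_3\neq0,\\[.5ex]
\text{(d)}& f=\alpha u^2+\beta u,& g=-\tfrac12P_u(u),& P_3\neq0.
\end{array}
\]
In the new basis, $\kappa^+$ is the product $\langle\kappa,n\rangle$ with a nilpotent $n\neq0$, so it is nonzero. We can therefore eliminate $\phi_2$ and obtain
\[
\phi_1''=U\phi_1,\qquad U=(\kappa^0+g)^2+g'+\kappa^+(\kappa^-+f).
\]
We check that $U$ is a Natanzon potential. In case (a) take $z=v^2$, so that $h=\Delta/\sqrt z$ with $\Delta=2z(c_0+c_1z)$. Then (\ref{liouville}) becomes (\ref{hyp}) with the quadratic polynomial
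\[
Q=zU-\tfrac14\big(3c_0^2+2c_0c_1z+3c_1^2z^2\big).
\]
In the other cases take $z=u$ and $\Delta=P$. We need the polynomials $g^2+Pg_u$ and $P_u^2/4-PP_{uu}/2$ to agree in all degrees above two. In case (b) neither has such terms. In case (c) both begin with $-\frac34P_3^2u^4-P_2P_3u^3$, and in case (d) they are equal.

\subsection{The classification}
\paragraph{Family III.} In (\ref{general}) choose $z=v^2$, $\Delta=2z(c_0+c_1z)$, $r_1=1$, $r_2=z$, $s_1=\alpha z$, $s_2=\beta$ and $s_0=-(c_0+c_1z)/2$. The mass term then vanishes, and we obtain the solvable massless system
\begin{equation}
m=S=0,\qquad A+V=\alpha\,v^2,\qquad A-V=\beta\,v^{-2},\qquad \alpha\beta\neq0. \label{three}
\end{equation}
Its electric and magnetic fields are not proportional. Real examples are $v=x$, $\tan x$ and $\tanh x$, the first of which corresponds to \cite{mendrot}.

Our main result is that there are no further solvable systems.

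\paragraph{Theorem.} {\it In problem H, and in problem E with $m\neq0$, a potential is exactly-solvable if and only if it belongs to family I or II. In problem E with $m=0$, it is exactly-solvable if and only if it belongs to family I, II or III.}

\medskip
Let us spell this out for problem E. The form $\langle\cdot,\cdot\rangle$ is nondegenerate on the plane $S=0$ and degenerate on every plane of triangular matrices, so these planes meet in a line. Hence $V$ and $A$ are proportional in family II. Distinguishing whether or not that line is nilpotent, we find that the exactly-solvable electromagnetic fields are the following.
\begin{enumerate}
\item $(V,A)=(\alpha,\beta)\,u$, with arbitrary $P$.
\item $A=\pm V$, where $V=\alpha v^2+\beta v^{-2}$, or $V=\alpha u^2+\beta u$ with $P_3=0$.
\item $(V,A)=(\alpha,\beta)\,g$, where $\beta^2-\alpha^2=1$ and $g$ is taken from (c) or (d).
\item The fields (\ref{three}), provided $m=0$.
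\end{enumerate}

\section{Completeness of the list}
We now assume that $F$ is exactly-solvable and prove that it belongs to one of the three families. We first show that $z'^2$ and $F$ are rational in $z$, and then that $G$ is essentially rational as well. This allows us to compare the singular points of (\ref{sys}) and (\ref{hyp}). The invariant forms used in section 4.2 are a standard tool of differential Galois theory, see e.g.\ \cite{kovacic}. The idea of excluding logarithms for all spectral parameters, used in section 4.4, goes back to \cite{dg}.

\subsection{The coordinate change}
We embed $\F$ into the field of formal Puiseux series in $1/a$, the coefficients of which are algebraic over $K$ and the remaining parameters. Differentiation acts on the coefficients. For a nonzero series $\zeta=a^r\zeta_0\,(1+\dots)$ we have
\begin{equation}
\frac{\zeta'}{\zeta}=\frac{\zeta_0'}{\zeta_0}+\big[\log(1+\dots)\big]'. \label{logder}
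\end{equation}
Thus $\zeta'/\zeta$ contains no positive power of $a$, and the coefficient of every negative power is a derivative.

Write $M=m+S$ and $\rho=b+q$. The function $\theta=\phi_1'/\phi_1$ obeys the Riccati equation
\begin{equation}
\theta'+\theta^2-\frac{(\theta-M)\,p'}{a+p}=(a+p)\,\rho+M^2+M'. \label{ric}
\end{equation}
By recursion, it has exactly one Puiseux solution with leading term $\sqrt{a\rho}$. Let $\zeta$ be the first component of
\[
G^{-1}\Big(1,\frac{\theta-M}{a+p}\Big)^T.
\]
This vector spans an invariant line of the system for $(w,w_z)$. The upper right entry of that system is nonzero, so $\zeta\neq0$. Consequently $\hat\theta=\theta+\zeta'/\zeta$ solves the Riccati equation for $w'/w$,
\[
\hat\theta'+\hat\theta^2-\frac{z''}{z'}\,\hat\theta=\frac{z'^2\,Q}{\Delta^2}.
\]
By (\ref{logder}), the left side has the leading term $a(b+q)$. Therefore $(b+q)\Delta^2/z'^2$ is the leading Puiseux coefficient of $Q$, and it is annihilated by $d^3/dz^3$. Since $b$ is transcendental over $K$, both $\Delta^2/z'^2$ and $q\Delta^2/z'^2$ are polynomials in $z$ of degree at most two.

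By symmetry, $q$ can be replaced by $p$. In problem H it can be replaced by $\langle n,F\rangle$ for any nilpotent $n$, and these $n$ span the traceless matrices. In both problems we conclude that
\begin{equation}
z'^2=\frac{\Delta(z)^2}{R(z)},\qquad F=\frac{T(z)}{R(z)}, \label{form}
\end{equation}
where $R\neq0$ is a scalar and $T$ a matrix polynomial, both of degree at most two. Under M\"obius transformations $R$ behaves as a quadratic form. It has either two simple zeros or one double zero on the Riemann sphere.

\subsection{The transformation matrix}
\paragraph{Lemma.} {\it Let $L\supset K$ be a differential field over which the parameters $\lambda$ are algebraically independent constants. Then every solution $X$ of $X'=[\kappa+F,X]$ that is algebraic over $L(\lambda)$ is a scalar matrix.}

\paragraph{Proof.} By symmetry we may assume $q'\neq0$. In problem H we adjoin $m$ to $L$. If $X$ is not scalar, then $\det(\phi,X\phi)$ is a nonzero quadratic form in $\phi_1,\phi_2$. It is annihilated by the total derivative $D=D_1+D_0+D_{-1}$ along (\ref{sys}), where
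\[
D_1=a\phi_2\,\partial_{\phi_1}+\rho\,\phi_1\partial_{\phi_2},\qquad
D_0=\partial_x+M(\phi_1\partial_{\phi_1}-\phi_2\partial_{\phi_2}),\qquad
D_{-1}=p\,\phi_2\partial_{\phi_1}.
\]
The product of its Galois conjugates is a form of some degree $2N>0$ over $L(a,b)$ that is annihilated by $D$. Write it as $e\,\Xi$, where $e\in L(a,b)$ and the coefficients of $\Xi$ are coprime polynomials in $L[a,b]$. Then $D\Xi=\vartheta\,\Xi$ with $\vartheta=-e'/e$. By coprimality, $\vartheta$ is a polynomial. As a logarithmic derivative it has degree at most zero in $a$ and in $b$, so $\vartheta\in L$.

Give $a$, $\phi_1$, $\phi_2$, $b$ the weights $2,1,0,0$, so that $D_j$ raises the weight by $j$. Let $\Xi_0$ be the part of $\Xi$ of highest weight, and $\Xi_1$ the part whose weight is lower by one. Then
\begin{equation}
D_1\Xi_0=0,\qquad D_1\Xi_1+D_0\Xi_0=\vartheta\,\Xi_0. \label{weights}
\end{equation}
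The variables $\eta_\pm=\sqrt\rho\,\phi_1\pm\sqrt a\,\phi_2$ satisfy $D_1\eta_\pm=\pm\sqrt{a\rho}\,\eta_\pm$. The first equation in (\ref{weights}) therefore gives $\Xi_0=c\,a^j(\eta_+\eta_-)^N$, and the coefficient of $\phi_2^{2N}$ shows that $0\neq c\in L[b]$. Next, we have
\[
D_0(\eta_+\eta_-)=\frac{q'}{4\rho}\,(\eta_++\eta_-)^2+M(\eta_+^2+\eta_-^2).
\]
The monomial $(\eta_+\eta_-)^N$ does not occur in $D_1\Xi_1$. Its coefficient in the second equation of (\ref{weights}) gives
\[
\frac{c'}{c}+\frac{N\,q'}{2\,(b+q)}=\vartheta.
\]
If $c$ vanishes to order $l\ge0$ at $b=-q$, then the left side has a pole there with residue $(l+N/2)\,q'\neq0$. The right side is independent of $b$, which is a contradiction. \hfill$\square$

\paragraph{Rationality of $G$.} Let $\F_0$ be the algebraic closure of $\C(z,\lambda)$ in $\F$. By (\ref{form}), it is a differential field that contains all coefficients of (\ref{gauge}). Since $\F_0$ is algebraically closed, the differential ring $\F\otimes_{\F_0}\F$ is a domain. In its fraction field, let $L$ be the subfield generated by the two copies of $K$. A transcendence basis of $K$ over $\C(z)$ is also one of $\F$ over $\F_0$, and its two copies together are algebraically independent over $\F_0$. Hence $\lambda$ is algebraically independent over $L$, and the fraction field is algebraic over $L(\lambda)$.

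The lemma now applies to $X=(G\otimes1)(1\otimes G)^{-1}$. It shows that every ratio $r$ of entries of $G$ satisfies $r\otimes1=1\otimes r$, which means $r\in\F_0$. As $\det G=1$, the entries of $G$ lie in $\F_0$. If $\tau$ is an automorphism of $\F_0$ over $\C_\lambda(z,z')$, the lemma also applies to $\tau(G)G^{-1}$, so $\tau$ fixes all ratios $r$. We have proved that
\begin{equation}
G=(\det G_0)^{-1/2}\,G_0,\qquad G_0\in GL_2\big(\C_\lambda(z,z')\big). \label{rational}
\end{equation}

For all $\lambda$ in some open set, $G_0$ is thus a meromorphic matrix on the compact Riemann surface of $\sqrt R$. At each point of this surface, (\ref{sys}) and (\ref{hyp}) have the same monodromy up to a scalar factor. They also have the same rank, that is, the same order of exponential growth of their solutions. We will use two standard facts about the rank \cite{wasow}. At a zero of $\Delta$ of multiplicity $d$, equation (\ref{hyp}) has rank at most $d-1$. A traceless system $\phi_u=u^{r-1}[C+o(1)]\phi$ with algebraic coefficients, $r>0$ and $\langle C,C\rangle\neq0$ has rank $r$ at $u=\infty$.

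\subsection{Two simple zeros}
\paragraph{Location of the zeros.} Suppose that a simple zero $z_0$ of $R$, which we may take to be finite, is not a zero of $\Delta$. In the coordinate $t=\sqrt{z-z_0}$, (\ref{form}) gives $x_t=c\,t^2+O(t^4)$ with $c\neq0$, and $F=O(t^{-2})$. Both (\ref{sys}) and the system for $(w,w_z)$ are then regular at $t=0$, and so is $G$.

Let $J(t,\lambda)$ be the transfer matrix of (\ref{sys}) from $-t$ to $t$. It is holomorphic for small $t$ and all $\lambda$. Since $(w,w_z)$ is even in $t$, we have $J=G(t)G(-t)^{-1}$. By (\ref{rational}), $J$ is an algebraic function of $(t,\lambda)$.

Now put $\lambda=t^{-3}\hat\lambda$. Then $\kappa=\kappa_0+t^{-3}\hat\kappa$, where $\kappa_0$ is constant and $\hat\kappa$ is linear in $\hat\lambda$. On the path $st$, $-1\le s\le1$, our system becomes $\phi_s=[c\,s^2\hat\kappa+O(t)]\phi$, with coefficients holomorphic in $(t,\hat\lambda)$. Hence $J(t,t^{-3}\hat\lambda)$ is holomorphic at $t=0$, where it equals $\exp(2c\hat\kappa/3)$. This is not algebraic in $\hat\lambda$, although the restriction of a holomorphic algebraic function must be algebraic. The contradiction shows that both zeros of $R$ are zeros of $\Delta$.

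\paragraph{Form of the potential.} We move the two zeros to $0$ and $\infty$ and put $v=\sqrt z$. Then (\ref{form}) becomes
\[
v'=c_0+c_1v^2,\qquad F=n_+v^2+n_-v^{-2},
\]
with constant matrices $n_\pm$. At $v=\infty$, equation (\ref{hyp}) has rank $0$ with respect to $v$ if $c_1\neq0$, and rank at most $2$ if $c_1=0$. If $n_+$ were not nilpotent, (\ref{sys}) would have rank $1$ and $3$, respectively. So $n_+$ is nilpotent, and replacing $v$ by $1/v$ shows the same for $n_-$.

If $n_+$ and $n_-$ are linearly dependent, we are in family II(a). Otherwise their kernels differ, and in a suitable basis
\[
S=0,\qquad p=\alpha v^2,\qquad q=\beta v^{-2},\qquad\alpha\beta\neq0.
\]
In problem E no change of basis is needed, but at most a replacement of $v$ by $1/v$.

\paragraph{Vanishing of the mass.} Let $\bar G$ arise from $G$ through $v\mapsto-v$. This substitution fixes $z$ and reverses $z'$. By (\ref{gauge}), $\bar G$ connects (\ref{hyp}) with the system $\phi'=-(\kappa+F)\phi$. Therefore $\sigma_3\bar GG^{-1}$ maps (\ref{sys}) with mass $m$ to (\ref{sys}) with mass $-m$, and its entries are algebraic over $\C(v,\lambda)$.

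As in section 4.1, the solutions $\theta_m$ and $\theta_{-m}$ of (\ref{ric}) now differ by a logarithmic derivative $\zeta'/\zeta$. This time the Puiseux coefficients of $\zeta$ are algebraic functions of $v$. On the other hand, subtracting the two Riccati equations gives
\[
\theta_{-m}-\theta_m=\frac{m\,p'}{\sqrt{b+q}}\;a^{-3/2}+O(a^{-2}).
\]
By (\ref{logder}), the differential
\[
\frac{m\,dp}{\sqrt{b+q}}=\frac{2m\alpha\,v^2\,dv}{\sqrt{b\,v^2+\beta}}
\]
has an algebraic primitive, and hence no residues. Its residues at $v=\infty$ are $\pm m\alpha\beta\,b^{-3/2}$, so $m=0$. This is impossible in problem H. In problem E it gives family III.

\subsection{A double zero}
We move the double zero of $R$ to infinity and write $u$ for $z$. Then (\ref{form}) becomes
\[
u'=P(u),\qquad F=n_2u^2+n_1u,
\]
where $P$ is a multiple of $\Delta$. If $n_2=0$, we are in family I. Assume from now on that $n_2\neq0$.

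\paragraph{The case $P_3=0$.} Here $u=\infty$ is a zero of $\Delta$ of multiplicity $d=3-\deg P\geq 1$, so the rank there is at most $d-1$. If $n_2$ were not nilpotent, the rank would be $d$. We can therefore choose a basis in which $n_2^-$ is the only nonzero entry of $n_2$. If $n_1^+\neq0$, the substitution $\phi=\operatorname{diag}(u^{-1/4},u^{1/4})\chi$ produces the leading term $u^{d-3/2}C$, where both off-diagonal entries of $C$ are nonzero and its diagonal vanishes. The rank would then be $d-1/2$. Hence $n_1^+=0$, and we are in family II(b).

\paragraph{The case $P_3\neq0$.} Now (\ref{hyp}) is regular at $u=\infty$, so (\ref{sys}) has scalar monodromy there. An affine change of $u$ gives $P=-u^3+P_1u+P_0$. In the local coordinate $t$ defined by $x-x_0=t^2/2$, we have
\[
u=\frac1t+\frac{P_1}{4}\,t+\frac{P_0}{5}\,t^2+\dots,
\]
and our system reads
\begin{equation}
\phi_t=\Big[\frac{n_2}{t}+n_1+\Big(\kappa+\frac{P_1}{2}n_2\Big)t+\Big(\frac{P_1}{4}n_1+\frac{2P_0}{5}n_2\Big)t^2+\dots\Big]\phi. \label{local}
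\end{equation}
A nonzero nilpotent residue produces logarithms. Scalar monodromy therefore forces $n_2=N\sigma_3/2$ in a suitable basis, with a positive integer $N$. In this basis, $c=\kappa^0$ can be varied while $\kappa^\pm$ stay fixed, because adding a multiple of $n_2$ to $\kappa$ is a change of $\lambda$ in both problems. Moreover, $\kappa^+$ is a nonconstant function of $\lambda$, as in section 3.2.

Let $\Lambda=\frac N2\log t+n_1^0t+\dots$ be the primitive of the upper left entry in (\ref{local}), and put $\phi=\exp(\Lambda\sigma_3)\chi$. Then $\partial_t\chi_1=f_+\chi_2$ and $\partial_t\chi_2=f_-\chi_1$, where
\[
f_\pm=t^{\mp N}e^{\mp ct^2}\,(n_1^\pm+\kappa^\pm t+\dots)\,(1\mp2n_1^0t+\dots).
\]
The last two factors do not contain $c$. For the Frobenius solution with $\chi_2(0)=1$, the absence of logarithms requires $\Res f_+\chi_2=0$. By iteration this condition becomes
\begin{equation}
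\Omega:=\Res\Big[f_++f_+\!\int\! f_-\!\int\! f_++\dots\Big]=0. \label{omega}
\end{equation}
Here the integrals are taken termwise. Integration constants and terms $t^{-1}$ under the integrals can be omitted, as they only affect $\chi_2$ beyond the order $t^{N}$.

Give the entries of $n_1$ weight 1, those of $\kappa$ and the coefficient $P_1$ weight 2, and $P_0$ weight 3. The coefficient of $t^{j-1}$ in (\ref{local}) has weight $j$, so $\Omega$ is a homogeneous polynomial of weight $N$. Each of its monomials has one more factor with index $+$ than with index $-$. Since $\Omega$ vanishes on an open set of parameters, the coefficient $\Omega_j$ of each power $c^j$ must vanish for all values of $\kappa^+$. We inspect the highest of these coefficients.

\paragraph{Even $N$.} For $N=2r$, the coefficient $\Omega_{r-1}$ has weight 2, so only the first term of (\ref{omega}) contributes:
\[
\Omega_{r-1}=\frac{(-1)^{r-1}}{(r-1)!}\,\big(\kappa^+-2n_1^+n_1^0\big).
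\]
This does not vanish identically. Hence $N=2r+1$ is odd.

\paragraph{The values $N=1$ and $N=3$.} We have $\Omega_r=(-1)^rn_1^+/r!$, so $n_1^+=0$. For $N=1$ this means that $F$ has the form (\ref{two}) with $g=u^2/2+n_1^0u$, which is family II(c).

Let $r\geq1$. Every factor with index $+$ now equals $\kappa^+$, so the higher terms of (\ref{omega}) have weight at least 5 apart from powers of $c$. Therefore
\[
\Omega_{r-1}=\frac{2(-1)^{r}}{(r-1)!}\,n_1^0\,\kappa^+,
\]
and $n_1^0=0$. For $N=3$ we obtain (\ref{two}) with $g=3u^2/2$. Up to a constant this is $-P_u/2$, so we are in family II(d).

\paragraph{The values $N\geq5$.} The coefficient $\Omega_{r-2}$ has weight 5. The term of $-2\Lambda$ of order $t^3$ is now $-2NP_0t^3/15$, and we find
\begin{equation}
\Omega_{r-2}=-\frac{2N}{15}\,\frac{(-1)^r}{(r-2)!}\,P_0\,\kappa^++C_r\,n_1^-(\kappa^+)^2. \label{five}
\end{equation}
The number $C_r$ comes from the second term of (\ref{omega}). With $I=\int t^{1-N}e^{-ct^2}dt$, integration by parts gives
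\[
C_r\,c^{r-2}=\Res\Big[I_t\int t^Ne^{ct^2}I\,dt\Big]=-\Res\big[t^Ne^{ct^2}I^2\big].
\]
The last residue is the coefficient of $t^{2(r-2)}$ in the product of the two series
\[
t^{N-2}I=\sum_{j\ge0}\frac{(-ct^2)^j}{j!\,(2j+2-N)},\qquad
t^{N-2}e^{ct^2}I=\sum_{j\ge0}\frac{(2ct^2)^j}{(2-N)(4-N)\cdots(2j+2-N)}.
\]
For $j\le r-2$, the coefficient of $(ct^2)^j$ has the sign $(-1)^{j+1}$ in both series. All contributions to the residue thus have the same sign, and $C_r\neq0$.

It follows from (\ref{five}) that $P_0=0$ and $n_1=0$. Then $F=n_2\hat u$, where $\hat u=u^2$ satisfies $\hat u'=2\hat u(P_1-\hat u)$. This is family I, and the proof of the theorem is complete. \hfill$\square$

\subsection{Two consequences}
\paragraph{Electrostatic potentials.} {\it For $A=S=0$ and any fixed mass, a real nonconstant potential $V$ is exactly-solvable if and only if $V'$ is a polynomial in $V$ of degree at most three.}

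To see this, we only need to examine item 3 of section 3.3, where now $V=\pm ig$ up to a constant. The field $\C(g,g')$ lies between $\C(g)$ and its quadratic extension $\C(u)$. If it equals $\C(g)$, then the quartic $g'=Pg_u$ is a quadratic polynomial in $g$, and the claim holds. Otherwise, the $u$-sphere is the Riemann surface of the real algebraic curve traced by $(V,V')$. Complex conjugation fixes the only pole $u=\infty$ of $V$, so the real differential $V\,dV/V'=V\,du/P$ has a real residue there. But this residue equals $\pm i/2$ in case (c) and $\pm3i/2$ in case (d), which is a contradiction.

\paragraph{Darboux transformations.} Suppose that an invertible matrix over $\F$ connects two systems (\ref{sys}) with the same free parameters $E$ and $k$ and with arbitrary mass terms. By (\ref{logder}), their Riccati solutions have the same leading term $\sqrt{a(b+q)}$. Hence the systems have the same $q$, and by symmetry the same $p$. In particular, a Darboux transformation of any order that is valid for arbitrary $E$ and $k$ cannot change $V$ or $A$. This differs from the Schr\"odinger case, where such transformations generate the new solvable potentials of \cite{source}.

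\section{Applications}
We now work out one model from family I and one from family III. All parameters are real in this section.

\subsection{Lambert-W potentials: solution and reflection coefficient}
For $\sigma>0$ define
\[
W=W\Big[\pm\exp\Big(\frac{x_0-x}{\sigma}\Big)\Big],\qquad u=\frac1{1+W},\qquad\text{so that}\qquad u'=\frac{u^2(1-u)}{\sigma}.
\]
The upper sign gives a step and the lower sign a singular profile. Family I consists of the Hermitian potentials
\begin{equation}
(V,A,S)=\frac{(V_1,A_1,S_1)}{1+W}, \label{lambert}
\end{equation}
with three independent amplitudes. The electrostatic model of \cite{source} is the case $A_1=S_1=m=0$. Family II provides further Lambert-W systems, for example the magnetic potentials
\[
A=\frac{1}{2\sigma(1+W)^2}+\frac{\gamma}{1+W}\qquad\text{and}\qquad A=\frac{1-2W}{2\sigma(1+W)^2}.
\]

\paragraph{Solution.} For (\ref{lambert}) we have $F=nu$, and (\ref{sys}) becomes $W\phi_W=(B_0+B_1W)\phi$ with $B_0=-\sigma(\kappa+n)$ and $B_1=-\sigma\kappa$. Choose a basis in which $B_1=\operatorname{diag}(-\omega,\omega)$, and put
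\[
\xi=B_0^0=-\frac{\langle B_0,B_1\rangle}{\omega},\qquad \mu^2=\langle B_0,B_0\rangle.
\]
The ansatz $\phi=W^\mu e^{-\omega W}\sum_jd_jW^j$ leads to $(\mu+j-B_0)\,d_j=\operatorname{diag}(0,2\omega)\,d_{j-1}$. Solving this recursion gives
\begin{equation}
\phi=W^\mu e^{-\omega W}\begin{pmatrix}B_0^+\;{}_1F_1(\mu-\xi;\,1+2\mu;\,2\omega W)\\[.5ex]
(\mu-\xi)\;{}_1F_1(1+\mu-\xi;\,1+2\mu;\,2\omega W)\end{pmatrix}. \label{sol}
\end{equation}
For generic parameters, the two signs of $\mu$ yield a fundamental system.

\paragraph{Reflection at the step.} Take the upper sign, and let $\varepsilon_\pm$, $K_\pm$, $M_\pm$ be the limits of $E-V$, $k+A$, $m+S$ as $x\to\pm\infty$. We assume that waves propagate on both sides, and define
\[
k_\pm=\sqrt{\varepsilon_\pm^2-K_\pm^2-M_\pm^2}>0,\qquad
\ell=\frac{\varepsilon_+\varepsilon_--K_+K_--M_+M_-}{k_-}.
\]
We can then take $\mu=i\sigma k_+$, $\omega=i\sigma k_-$ and $\xi=-i\sigma\ell$. Since (\ref{sys}) is real, we may choose complex conjugate basis vectors. These carry opposite currents, and $|B_0^+|^2=\mu^2-\xi^2=\sigma^2(\ell^2-k_+^2)$.

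As $x\to\infty$, the solution (\ref{sol}) is a single plane wave. As $x\to-\infty$, we use the expansion \cite{abram}
\[
{}_1F_1(\alpha;\gamma;Z)\sim\Gamma(\gamma)\Big[\frac{e^ZZ^{\alpha-\gamma}}{\Gamma(\alpha)}+\frac{(-Z)^{-\alpha}}{\Gamma(\gamma-\alpha)}\Big].
\]
The ratio of the squared moduli of the two components tends to
\[
\frac{|B_0^+|^2\,|\Gamma(\mu-\xi)|^2}{|\Gamma(1+\mu+\xi)|^2}\;e^{-2\pi\sigma k_+}
=e^{-2\pi\sigma k_+}\,\frac{\sinh[\pi\sigma(\ell-k_+)]}{\sinh[\pi\sigma(\ell+k_+)]}.
\]
Either (\ref{sol}) or its complex conjugate is the scattering state incident from the left. By current conservation, the reflection coefficient is the smaller one of this ratio and its inverse:
\begin{equation}
{\cal R}=\exp\big[-2\pi\sigma k_+\operatorname{sgn}\ell\,\big]\;\frac{\sinh[\pi\sigma(|\ell|-k_+)]}{\sinh[\pi\sigma(|\ell|+k_+)]}. \label{refl}
\end{equation}
The formula also holds for $|\ell|=k_+$, where the system decouples and ${\cal R}=0$. This includes Klein tunneling of a massless particle at normal incidence on an electrostatic step. In the nonrelativistic limit, (\ref{refl}) reduces to the result of \cite{step}.

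\subsection{Trigonometric fields: bound states}
Let $v=\tan x$ in (\ref{three}), that is,
\[
V=\tfrac12\big(\alpha\tan^2x-\beta\cot^2x\big),\qquad A=\tfrac12\big(\alpha\tan^2x+\beta\cot^2x\big),\qquad 0<x<\frac\pi2.
\]
With $z=\sin^2x$, $\phi_1=\sqrt{\tan x}\,\chi_1$ and $\phi_2=\sqrt{\cot x}\,\chi_2$, the system (\ref{general2}) reads
\[
\chi_z=\Big(\frac{C_0}{z}+\frac{C_1}{1-z}\Big)\chi,\qquad
C_0=\frac14\begin{pmatrix}-1&2a\\2\beta&1\end{pmatrix},\qquad
C_1=\frac14\begin{pmatrix}-1&2\alpha\\2b&1\end{pmatrix}.
\]
The matrices $C_0$, $C_1$ and $C_0-C_1$ have the eigenvalues $\pm\mu_0$, $\pm\mu_1$ and $\pm\mu_\infty$, where
\[
4\mu_0=\sqrt{1+4a\beta},\qquad4\mu_1=\sqrt{1+4b\alpha},\qquad2\mu_\infty=\sqrt{(\alpha-a)(b-\beta)}.
\]
We consider energies for which $\mu_0,\mu_1>0$. Near $x=0$ the two Frobenius solutions have $\phi_2\sim x^{-1/2\pm2\mu_0}$, so only the upper sign is square-integrable. The same holds for $\phi_1$ and $\mu_1$ at the other endpoint. A bound state is therefore $z^{\mu_0}(1-z)^{\mu_1}$ times an entire vector function. Since infinity is a regular singular point, this function is a polynomial, say of degree $j$.

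Its leading coefficient is an eigenvector of $C_0-C_1$ with eigenvalue $\mu_0+\mu_1+j$. This gives the condition
\begin{equation}
2\sqrt{(E-k+\alpha)(E+k-\beta)}=4j+\sqrt{1+4\beta(k-E)}+\sqrt{1+4\alpha(k+E)}. \label{spec}
\end{equation}
For $j\ge1$ it is also sufficient. Indeed, apply (\ref{second}) to each component in the eigenbasis of $C_0-C_1$. For the solution with exponent $\mu_0$, the two components are multiples of $z^{\mu_0}(1-z)^{\mu_1}$ times
\[
{}_2F_1(-j,\,j+1+2\mu_0+2\mu_1;\,1+2\mu_0;\,z)\qquad\text{and}\qquad{}_2F_1(1-j,\,j+2\mu_0+2\mu_1;\,1+2\mu_0;\,z),
\]
and both of these are polynomials. For $j=0$, the eigenvector $(4\mu_0-1,2\beta)^T$ of $C_0$ must be an eigenvector of $C_1$ with eigenvalue $-\mu_1$. This happens exactly if
\begin{equation}
(4\mu_0-1)(4\mu_1-1)=-4\alpha\beta. \label{ground}
\end{equation}
In the range $\mu_0,\mu_1>0$, the bound-state energies are thus precisely the solutions of (\ref{ground}) and of (\ref{spec}) with $j=1,2,\dots$

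\section{Concluding remarks}
We have found all electromagnetic fields, and all matrix potentials with a free gap, for which (\ref{dirac}) is exactly-solvable in the sense of section 2.2. The solvability of the electrostatic Lambert-W model is explained by the cubic equation (\ref{uv}), and every solvable real electrostatic potential satisfies such an equation. Two questions are not answered here. First, we did not admit coordinate changes that depend on $E$ and $k$ in an essential way. Second, we did not classify position-dependent masses at a single fixed value of the gap. In that setting, section 4.1 still shows that $z'^2$, $V$ and $A$ have the form (\ref{form}), but the systems (\ref{general}) indicate that the list is longer.

\end{document}
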